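\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{protocol}{Protocol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\COT}{C_{\mathrm{OT}}}

\begin{document}

\title{Oblivious Transfer at Shannon Capacity\\ over a Binary Symmetric Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice owns two files and Bob wants one of them. Alice must not find out which one, and Bob must learn nothing about the other. They are honest-but-curious, and they are connected by a noisy channel and by a free noiseless channel. The best file length per use of the noisy channel is its oblivious transfer (OT) capacity. For the binary symmetric channel, this capacity was not known at any nontrivial crossover probability $p$.

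We determine it for all $p$ in an interval $[p_0,1/2]$. There it equals the Shannon capacity $1-h(p)$, so privacy for both users costs no rate. We then turn to less noisy channels and prove the upper bound $h(3p)-h(p)$ for $p\le 1/6$. It shows that the best previous upper bound, due to Rao and Prabhakaran, is not always tight for this channel.
\end{abstract}

\section{Introduction}

A customer, Bob, wants one of two files held by a server, Alice. He wishes to hide his choice, and she wishes to hide the file he did not choose. Both guarantees are to be information theoretic. This is \emph{$1$-of-$2$ string oblivious transfer} (OT). Every two-party secure computation can be built from it~\cite{Kilian}. It is impossible with noiseless communication alone, and it becomes possible with a noisy channel~\cite{CK}. The largest file length per channel use is the \emph{OT capacity}~\cite{NW,AC}.

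We study the OT capacity of the binary symmetric channel BSC($p$) for honest-but-curious users. Two lines of work are close to this question.
\begin{enumerate}
\item[(i)] \emph{Exact capacities of erasure channels.} Ahlswede and Csisz\'ar~\cite{AC} found the OT capacity of the erasure channel, and of generalized erasure channels with erasure probability at least $1/2$. Their protocol has Bob present a set of erased and a set of unerased positions, in an order that depends on his choice. The same step underlies the capacity results for private data transfer to two customers~\cite{MSDP} and for wiretapped OT~\cite{MDPD}. See~\cite{SC} for recent work on erasure channels.
\item[(ii)] \emph{Positive rates for general channels.} Every nontrivial channel has positive OT capacity~\cite{NW,AC}, and even independent bit OTs can be produced at a positive rate~\cite{HIKN,IKOPSW}. These results do not identify the best rate.
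\end{enumerate}

The BSC has no erasures, and its OT capacity is noted as open in~\cite{MDPD,SWY,SW}. Ahlswede and Csisz\'ar emulate erasures by sending each bit twice. Suda, Watanabe and Yamaguchi~\cite{SWY} do this recursively, and Suda and Watanabe~\cite{SW} use longer codes. Each of these schemes confines the input to a fixed short code, which keeps it strictly below $1-h(p)$. The best upper bound is that of Rao and Prabhakaran~\cite{RP},
\begin{equation}\label{eq:RP}
\max_{p_X}\ \min_{Q-X-Y}\ I(X;Q|Y)+I(X;Y|Q).
\end{equation}
Whether it is tight is left open in~\cite{SW}.

We show that the OT capacity of every sufficiently noisy BSC equals its Shannon capacity. So \eqref{eq:RP} is tight on an interval of crossover probabilities. We also give an interval on which it is not tight.

The proof borrows several tools. Dummy messages that imitate the other choice of Bob appear in~\cite{SW}. Our pairing step is a variant of the erasure emulation of~\cite{AC,SWY}. We also use computation on shared bits~\cite{GV}, concentrators and batched reads~\cite{Pinsker,IKOS}, sampling from binary expansions~\cite{KY}, precomputed OT~\cite{Beaver}, and OT combiners based on algebraic geometric codes~\cite{CC,HIKN}. The new idea is to use small secure computations to remove the correlation between Bob's real channel output and a simulated one. These computations are supplied from the channel with no loss of rate.

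Section~\ref{sec:problem} states the problem and the main result. Section~\ref{sec:proof} gives the protocol and derives the result from four lemmas, which are proved in Appendices~\ref{app:twin}--\ref{app:supply}. Section~\ref{sec:less} treats less noisy channels.

\section{Problem Statement and Main Result}\label{sec:problem}

Alice has two $m$-bit files $K_0,K_1$, and Bob has a choice bit $U$. These three are independent and uniform. Put $\overline U=1-U$. The channel from Alice to Bob is a BSC($p$) with $0<p\le1/2$, written on the alphabet $\{\pm1\}$. Products of vectors are coordinatewise. Logarithms are to base~2, and $h$ is the binary entropy function.

\begin{definition}
An \emph{$(n,m)$-protocol} uses the BSC $n$ times. Before, between and after these uses, the users may exchange finitely many noiseless messages. They may use private randomness. At the end Bob outputs an estimate $\hat K$. The \emph{rate} is $m/n$.
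\end{definition}

\begin{definition}
Let $\mathbf F$ be the noiseless transcript. Alice's \emph{final view} $V_A$ consists of $(K_0,K_1,X^n,\mathbf F)$ and her randomness. Bob's final view $V_B$ consists of $(U,Y^n,\mathbf F)$ and his randomness.
\end{definition}

\begin{definition}
A rate $R$ is \emph{achievable} if there are $(n,m)$-protocols with $m/n\to R$ and
\begin{align}
\Pr[\hat K\ne K_U]&\longrightarrow0,\label{eq:c1}\\
\|P_{UV_A}-P_UP_{V_A}\|&\longrightarrow0,\label{eq:c2}\\
\|P_{K_{\overline U}V_B}-P_{K_{\overline U}}P_{V_B}\|&\longrightarrow0\label{eq:c3}
\end{align}
as $n\to\infty$. Here $\|\cdot\|$ is total variation distance, as in~\cite{SWY,SW}. The \emph{OT capacity} $\COT(p)$ is the supremum of the achievable rates.
\end{definition}

\begin{theorem}\label{thm:main}
There is a constant $p_0<1/2$ such that
\[
\COT(p)=1-h(p)\qquad\text{for all }p\in[p_0,1/2].
\]
\end{theorem}

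The theorem extends to any finite mixture of such BSCs in which Bob sees the component in use. He announces the components, and the protocol is run on each with the same $U$. For example, take the binary symmetric erasure channel with crossover probability $p\in[p_0,1/2]$ and erasure probability $\epsilon$. Its OT capacity is $(1-\epsilon)(1-h(p))$ for every $\epsilon$. This was known for $\epsilon\ge1/2$~\cite{AC}.

We do not compute $p_0$. The value that our proof would give is extremely close to $1/2$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The case $p=1/2$ is trivial, so let $\rho=1-2p$ be positive and small. We begin with the main ideas.

Imagine two Bobs, of whom Bob$_j$ wants $K_j$. One is real and the other is simulated. Alice can talk to both without knowing which is real. The reason is that a message compressed to its Slepian--Wolf rate looks uniform to her, and the real Bob can fake uniform bits.

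Suppose each Bob just sends his channel output in this way. Alice then holds two outputs $Y_0,Y_1$, independent given her input. From $Y_j$ she extracts a key for $K_j$, of rate $\frac1nH(Y_j|Y_{1-j})-h(p)$. This is less than $1-h(p)$ only because the entries of
\[
D=Y_0Y_1
\]
have mean $\rho^2$. Our aim is to make $D$ uniform.

To do so, Alice learns the outputs through a sequence of parities. For a few of these parities, she secretly \emph{tilts} the joint law of the two Bobs' answers so as to cancel the bias of $D$. Tilting needs small OTs in the reverse direction, which we call \emph{lookups}. Two facts make this affordable. First, very few lookups are needed. Second, Alice can produce more lookups than she spends, using only announcements that are independent of $(Y_0,Y_1)$. Such announcements cost no rate. So the protocol runs in generations, and each generation supplies the lookups of the next.

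\subsection{Twin protocols}

\begin{definition}\label{def:twin}
In a \emph{twin protocol}, Alice holds a uniform $X\in\{\pm1\}^n$ and private coins. Bob$_j$ holds $W_j=(Y_j,R_j)$, where $Y_0,Y_1$ are outputs of independent BSCs on input $X$, and $R_j$ is his coins. All coins take finitely many values. Let $A$ be Alice's current view. The steps are of four kinds.
\begin{itemize}
\item \emph{Announcement.} Alice publishes a function of $A$. The list of announcements is denoted by $T$.
\item \emph{Message.} Bob$_j$ sends Alice a function of $(W_j,T)$.
\item \emph{Hint.} Alice is handed a function of $(A,W_j)$.
\item \emph{Link.} Each Bob$_j$ computes $w_j\in\{\pm1\}^l$ from $(W_j,T)$. Each $w_j$ must be uniform given $A$. Alice computes an offset $e$ from $A$. The experiment is conditioned on $w_0w_1=e$, and Alice receives $w_0$ and $w_1$.
\end{itemize}
The last two messages are $W_0$ and $W_1$.
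\end{definition}

Given $A$, the variables $W_0$ and $W_1$ are independent. Each has its law given $X$, conditioned on the values Alice has received from it. A link event has probability $2^{-l}$ given $(A,W_j)$. Hence a link does not change the law of $(A,W_j)$ for either $j$.

Call a family of twin protocols \emph{regular} if three conditions hold as $n\to\infty$ along an arithmetic progression. There are $O(\log n)$ steps. Messages and link strings have fixed binary lengths, with total $O(n)$. Each hint can be guessed from $A$ with error probability $O(n^{-3})$.

\begin{lemma}\label{lem:twin}
For every regular family,
\[
\COT(p)\ge\liminf_{n\to\infty}\min_j\frac{H(W_j|W_{1-j},T)-H(W_j|X)}{n}.
\]
\end{lemma}

\subsection{Lookups, tilts and sweeps}

Fix the parameters
\begin{gather*}
\lambda=\log(1/\rho),\quad \kappa=2^{-\sqrt\lambda},\quad d=\lceil2\sqrt\lambda\rceil,\\
g=2\lceil2\lambda\rceil,\quad a=g\rho,\quad \zeta=\tanh^{-1}\rho.
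\end{gather*}
Let $r$ be the largest multiple of $g$ with $ra^2\le\kappa$. Let $\ell$ be the least integer with $2^\ell\ge\lambda/\rho$. Let $q$ be the least power of $4$ with $\sqrt q\ge40d+1$. For small $\rho$,
\begin{equation}\label{eq:par}
a\le\kappa^2,\quad 2^{-d}\le\kappa^2,\quad r\ge\frac{\kappa}{2a^2},\quad q^d\le\frac1\rho.
\end{equation}
Two further integers $J$ and $G$ will tend to infinity after $n$, which is a multiple of $r2^J$. From here on, except in Appendices~\ref{app:twin} and~\ref{app:upper}, the constants in $O(\cdot)$ and $\Theta(\cdot)$ are absolute. The terms $O_*(\cdot)$ and $o(\cdot)$ may depend on $p,J,G$.

For the moment we allow a fifth kind of step. In a \emph{lookup}, Bob$_j$ computes a table of $2^d$ bits from $(W_j,T)$. Alice computes an address from $A$, and she receives that entry. Parallel lookups count as one step. Lemma~\ref{lem:supply} will remove lookups.

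\begin{lemma}[Tilt]\label{lem:tilt}
Let $\sqrt n\le M\le N\le n$. Suppose each Bob$_j$ has at most $N$ signs $b_{j,i}$. Suppose that, given $A$, these are independent of each other and of the Bobs' coins, with means $\beta_{j,i}$ in a fixed finite set $\mathcal B\subset(-1,1)$. Let Alice hold numbers $|t_i|\le1/16$ with $\sum_i|t_i|\le M/32$.

There is a procedure with fresh coins, $O_*(\log n)$ steps, total length $O_*(n)$, and
\[
O\big(N2^{-d}\log(2N/M)+M\log(2|\mathcal B|)\big)+o(n)
\]
lookups, by which Alice learns the $b_{j,i}$ and nothing else about the Bobs' earlier data. It uses no announcements or hints. Given $A$ and the earlier coins, the Bobs' fresh coins and the $b_{j,i}$ are within distance $O(n^{-3})$ of the following law. The coins have their prior law and, independently, the signs have the law
\begin{equation}\label{eq:tilt}
\prod_i P(b_{0,i}|A)P(b_{1,i}|A)\Big[1+t_i\prod_{j=0,1}(b_{j,i}-\beta_{j,i})\Big].
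\end{equation}
\end{lemma}

We call the law obtained by treating every tilt as exact the \emph{ideal law}. Alice computes all probabilities in this section under the ideal law.

Tilts are arranged into \emph{sweeps}. A sweep acts on at most $n$ positions. At position $i$, Bob$_j$ holds a sign $z_{j,i}$ multiplied by a sign known to Alice. Given her view, the $z_{j,i}$ are independent, with means $|\alpha_{j,i}|\le a$.

Cut the positions into binary trees of height $J$, with $r$ positions in each leaf. The $O_*(1)$ leftover signs are simply sent. View sets of positions as vectors over $\mathbb F_2$. For a set $S$ and a subspace $\cH$, put
\[
\chi_S(z)=\prod_{i\in S}z_i,\qquad \Phi(\cH)=\sum_{S\in\cH\setminus\{\emptyset\}}a^{2|S|}.
\]
Let $\cH_0$ be a subspace of the even subsets of a leaf. Then $\Phi(\cH_0)\le\cosh\kappa-1\le\kappa^2$. For nodes of height $k\ge1$, fix $\cH_k\subseteq\cH_{k-1}\oplus\cH_{k-1}$ of codimension at most $4$ such that
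\begin{equation}\label{eq:Phi}
\Phi(\cH_k)\le\kappa^24^{-k}.
\end{equation}
This is possible because the kernel of four random linear forms has expected value $(2\Phi+\Phi^2)/16\le\Phi/4$, where $\Phi=\Phi(\cH_{k-1})$.

In the sweep, the Bobs first send the parities in $\cH_J$. The nodes are then visited one at a time, parents before children. At a node of height $k\ge1$, Alice learns one by one the at most four parities that extend $\cH_k$ to $\cH_{k-1}\oplus\cH_{k-1}$. In a \emph{full} sweep, $\cH_0$ consists of all even sets, and at each leaf she also learns the first sign.

Each new parity $\chi_S$ is learnt from both Bobs, in all trees at once, by one application of Lemma~\ref{lem:tilt}. Let $\beta_j$ be the mean of $\chi_S(z_j)$ given Alice's view. Let $\cD$ consist of the $\alpha_{j,i}$ and the parities of $z_0z_1$ learnt so far in this tree. The tilt for this tree is
\begin{equation}\label{eq:t}
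t=-\frac{\E[\beta_0\beta_1|\cD]}{\E[(1-\beta_0^2)(1-\beta_1^2)|\cD]}.
\end{equation}
The values of $M$ are fixed in Appendix~\ref{app:gen}. If $\sum_i|t_i|>M/32$, Alice uses zero tilts instead.

\subsection{The protocol}

\begin{protocol}[One generation]\label{prot}
Write $Y_j=XZ_j$, so that $D=Z_0Z_1$. Cut the $n$ positions into \emph{cells} of $g$ consecutive positions.

\smallskip\noindent\textbf{All} run a sweep on $z_j=Z_j$, where $\cH_0$ consists of the sets that meet every cell evenly.

On each cell, Alice now knows $Z_j$ up to sign. Write $Z_j=\theta_j\hat Z_j$, where $\theta_j$ is a sign and $\hat Z_j$ has sum $s_j\ge0$. In a tie, let $\hat Z_j$ have first entry $+1$. She also knows $\hat D=D_1D$, where $D_1$ is the first entry of $D$ in the cell. Let $\mathcal P$ and $\mathcal Q$ be the parts of the cell where $\hat D=1$ and $\hat D=-1$. The cell is \emph{bad} if $\mathcal Q=\emptyset$.

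\smallskip\noindent\textbf{Alice} labels some cells. Let $u,v$ be the sums of $Z_j$ over $\mathcal P,\mathcal Q$. For $\eta=\pm1$, let $\mathcal E_{j,\eta}$ be the event
\[
\pm(u,v)=\begin{cases}
(1,1),&|\mathcal Q|\text{ odd},\\
(2,0),&|\mathcal Q|>0\text{ even},\ \eta=1,\\
(0,2),&|\mathcal Q|>0\text{ even},\ \eta=-1,\\
(0,0),&\mathcal Q=\emptyset.
\end{cases}
\]
She goes through the cells in order, and gives each at most one label. If $\mathcal E_{j,\eta}$ holds, the label is $(j,\eta)$ with probability
\begin{equation}\label{eq:label}
\pi\big/\Pr[\mathcal E_{j,\eta}\mid\hat D\text{ on all cells, earlier labels}].
\end{equation}
Here $\pi=c/g$, for a small absolute constant $c$. She announces $j$ but not $\eta$. We say that Bob$_j$ \emph{owns} the cell.

\smallskip\noindent\textbf{Alice and Bob$_j$} build \emph{pads}, for $j=0,1$. The initial pads are the first entries of $Y_j$ in the cells he owns. All are declared \emph{live}. Each is a sign known to Alice times its \emph{error} $\theta_j$.

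In round $i=1,\dots,\ell$, Alice announces a uniformly random pairing of live pads with live pads and of dead pads with dead pads. She does not say which pairs are which. A class of odd size loses a random pad. Bob$_j$ sends the product of each pair, and the first member replaces the pair. A dead pair gives a dead pad. A live pair gives a live pad if its errors agree, and a dead pad otherwise.

There is one exception. A pad or pair is \emph{tainted} if it descends from a bad cell. For a tainted live pair, Alice ignores the errors. She declares the new pad live with probability $(1+\tanh^2(2^i\zeta))/2$.

\smallskip\noindent\textbf{Alice} announces, for each Bob, $B=\lfloor\pi n/(g4^\ell)\rfloor$ disjoint \emph{buckets}. A bucket holds one live pad and $q^d-1$ dead pads. The pads are chosen at random and indexed at random by $\mathbb F_q^d$. Let $\Gamma$ list the indices of the live pads in all buckets. If there are too few pads, let $\Gamma$ be uniformly random.

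She announces \emph{failure} if there are too few pads, or if more than $\rho B$ buckets contain a tainted pad.

\smallskip\noindent\textbf{All} run a full sweep on the signs $\theta_j$ of the cells without an owner.
\end{protocol}

We write $|\Gamma|$ for the length of $\Gamma$ in bits.

\begin{lemma}\label{lem:gen}
For $\rho$ below an absolute constant, and for every $J$, Protocol~\ref{prot} is well defined and has the following properties.
\begin{enumerate}
\item[(a)] It uses $O(\lambda^3\kappa\rho^2n)+o(n)$ lookups.
\item[(b)] It fails with probability $o(1)$. Given Alice's view, the final pads are independent and each untainted dead pad is uniform. She can guess each untainted live pad with error probability at most $\rho$.
\item[(c)] For $j=0,1$,
\begin{multline*}
H(W_j,\Gamma|W_{1-j},T)\\ \ge(1-2^{1-J})n+H(R_j)+|\Gamma|-o(n).
\end{multline*}
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:gen}. It rests on three observations.
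\begin{itemize}
\item The choice \eqref{eq:t} makes each new parity of $D$ exactly uniform given the earlier ones. By \eqref{eq:Phi}, the tilts decay geometrically with the height. So the cost does not grow with $J$.
\item The normalization \eqref{eq:label} and the rule for tainted pairs keep the labels, pairings and buckets from revealing anything about $D$.
\item In an owned cell, $D_1$ is uniform without any tilt. This leaves the owner's sign free to serve as a pad.
\end{itemize}

\begin{lemma}\label{lem:supply}
Let $\rho$ be below an absolute constant. After a generation that does not fail, $B/\lambda^2$ lookups with each Bob in the next generation can be replaced by announcements, messages and two hints. The replacement uses fresh coins of the Bobs and a uniform string $V$ of Alice. It preserves regularity.

Alice receives the addressed entries, and learns nothing else about the next generation's data. For each fixed list of addresses, her additional announcements $\Sigma$ are a one-to-one function of $(\Gamma,V)$, of length $|\Gamma|+|V|$.
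\end{lemma}

We can now prove achievability. Since $B=\Theta(\lambda^{-4}\rho^2n)$, a generation supplies $\Theta(\lambda^{-6}\rho^2n)$ lookups. It spends $O(\lambda^3\kappa\rho^2n)+o(n)$. We have $\lambda^92^{-\sqrt\lambda}\to0$ as $\rho\to0$. So supply exceeds demand for all $\rho$ below an absolute constant, whatever $J$ is. This fixes $p_0$.

Run $G$ generations on separate channel uses. In the first generation, and after any failure, Alice announces her addresses and the Bobs send the entries. These open addresses have entropy at most $n+o(n)$. All other lookups use Lemma~\ref{lem:supply}. At the end, the Bobs send all their data. Alice knows the same about each current generation as she would with ideal lookups, so all links remain valid. This is a regular family of twin protocols.

Its law is that of the unconditioned run, conditioned on all link events together. In the unconditioned run, the generations are independent runs of Protocol~\ref{prot}. They are also independent of the randomness added by Lemma~\ref{lem:supply}. Each link event involves a single generation, so conditioning preserves this independence.

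Let $\mathbf W_j$ and $\mathbf R_j$ be all the data and all the coins of Bob$_j$. Let $\mathbf T$ collect the announcements of Protocol~\ref{prot}, and let $\boldsymbol\Sigma$ collect those of Lemma~\ref{lem:supply}. We define the latter for every generation, used or not, with unused addresses set to zero.

Apply the chain rule from the last generation to the first. Given all later generations, the $\Sigma$ of a generation is equivalent to its $(\Gamma,V)$. So Lemma~\ref{lem:gen}(c) gives
\begin{multline*}
H(\mathbf W_j,\boldsymbol\Sigma|\mathbf W_{1-j},\mathbf T)\\
\ge(1-2^{1-J})Gn+H(\mathbf R_j)+|\boldsymbol\Sigma|-o(n).
\end{multline*}
Moving $\boldsymbol\Sigma$ into the condition costs at most $|\boldsymbol\Sigma|$. Conditioning on the open addresses costs at most $n+o(n)$. Finally, $H(\mathbf W_j|X)=Gnh(p)+H(\mathbf R_j)$. By Lemma~\ref{lem:twin},
\[
\COT(p)\ge1-h(p)-2^{1-J}-1/G.
\]
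Let $J,G\to\infty$.

\subsection*{Converse of Theorem~\ref{thm:main}}
The bound $\COT(p)\le\max_{p_X}I(X;Y)=1-h(p)$ is due to Ahlswede and Csisz\'ar~\cite{AC}. It is also contained in Theorem~\ref{thm:upper} below.

\section{Less Noisy Channels}\label{sec:less}

One might guess that Theorem~\ref{thm:main} holds wherever \eqref{eq:RP} allows it. The expression in \eqref{eq:RP} equals $I(X;Y)+I(X;Q)-2I(Y;Q)$. The BSC satisfies the strong data processing inequality $I(Y;Q)\le\rho^2I(X;Q)$. So \eqref{eq:RP} equals $1-h(p)$ whenever $\rho^2\le1/2$, that is, for $p\ge(2-\sqrt2)/4\approx0.1464$. The guess is false.

\begin{theorem}\label{thm:upper}
For $0<p\le1/2$,
\[
\COT(p)\le h\big(\min\{3p,1/2\}\big)-h(p).
\]
\end{theorem}

The proof is in Appendix~\ref{app:upper}. It follows that \eqref{eq:RP} is not tight for $(2-\sqrt2)/4\le p<1/6$. At $p=0.15$, the bound drops from about $0.390$ to about $0.383$. It also follows that any valid $p_0$ is at least $1/6$.

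\section{Future Work}

The capacity remains unknown for $p<p_0$. Other open questions are (i) the least valid $p_0$, (ii) whether Theorem~\ref{thm:main} holds for very noisy channels without symmetry, (iii) private data transfer~\cite{MSDP} over binary symmetric broadcast channels, and (iv) the rates attainable with efficient computation or against malicious users.

\appendices

\section{Proof of Lemma~\ref{lem:twin}}\label{app:twin}

We use the leftover hash lemma in the following standard form (see~\cite{RW}). Suppose $-\log P(W|V)\ge k$ with probability at least $1-\epsilon$, and let $E$ be any variable of $l$ bits. Then an independent two-universal hash of $W$ to $k-l-\Delta$ bits is within $2\epsilon+2^{-\Delta/2}$ of being uniform and independent of $V$, $E$ and the hash function.

Alice and Bob imitate $n$ independent copies of the twin protocol, with $n^2$ channel uses. Superscript $n$ refers to these copies. Bob plays Bob$_U$. The steps are carried out as follows.

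\begin{enumerate}
\item Announcements are sent as they are. Alice replaces hints by her guesses.
\item For a link, Alice sends $e$. Bob replies with $w_0$ if $U=0$, and with $ew_1$ if $U=1$. Alice takes the reply as $w_0$ and sets $w_1=ew_0$.
\item Consider an $L$-bit message $M$ of Bob$_j$. Put $\eta=H(M|A)$ and $\Delta=n^{3/4}L$. Alice publishes a uniform binary matrix with $\lceil n\eta+2\Delta\rceil$ rows. Its product with $M^n$ is the \emph{syndrome}.

Bob sends the first $\max\{0,\lfloor n\eta-2\Delta\rfloor\}$ syndrome bits together, and the rest one at a time. Before each of the latter, Alice states its conditional probability given $A^n$, the matrix and the earlier bits, to within $n^{-3}$.

If $j=U$, Bob sends the true bits. Otherwise he sends uniform bits in the first part, and draws each later bit with the stated probability. Alice decodes to the most likely message with that syndrome.
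\end{enumerate}

Compare this with an ideal experiment. There the $n$ twin protocols really run. The transcript is formed as above from their true messages and link strings. The law of this experiment does not depend on $U$.

Fix $U$. We claim that $(A^n,W_U^n,\text{transcript})$ has the same law in both experiments, up to distance $o(1)$. It suffices to add up the errors of the single steps, each started from the ideal law.

Announcements are exact. So are links, because a link does not change the law of $(A,W_U)$. Hints contribute $o(1)$ in total.

For a message, $-\log P(M|A)$ has variance $O(L^2)$. So $-\log P(M^n|A^n)$ lies in $n\eta\pm\Delta$, except with probability $O(n^{-1/2})$. The true syndrome is therefore decoded correctly, except with probability $O(n^{-1/2})$. This settles the case $j=U$.

If $j\ne U$, then $M^n$ is independent of $W_U^n$ and the past transcript, given $A^n$. By the leftover hash lemma, the first part of its syndrome is within $O(n^{-1/2})$ of uniform given all of these and the matrix. The other $O(\Delta)$ bits are sampled with total error $O(\Delta n^{-3})$. There are $O(\log n)$ steps, so the claim follows.

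Alice now knows $W_0^n$ and $W_1^n$. For each $j$, she sends a fresh two-universal hash function, and $K_j$ padded with the hash of $W_j^n$. The claim gives \eqref{eq:c1} and \eqref{eq:c2}.

For \eqref{eq:c3}, work in the ideal experiment and put $j=\overline U$. The coins Bob used for faking can be sampled from the transcript and $U$, so we may ignore them. Let $E$ consist of the syndromes of Bob$_j$, the offsets and the stated probabilities. Before the last step, Bob's view is a function of $(W_U^n,T^n)$, the independent matrices, and $E$.

The messages and link strings of Bob$_j$ are functions of $(W_j,A)$, and the link strings are uniform given $A$. The chain rule for the information that Alice gains about $W_j$ gives
\[
\sum_{\text{messages of Bob}_j}H(M|A)+\sum_{\text{links}}l\le H(W_j|X).
\]
So $E$ has at most $nH(W_j|X)+O(n^{7/4}\log n)$ bits. By Chebyshev's inequality, with probability $1-o(1)$,
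\[
-\log P(W_j^n|W_U^n,T^n)\ge nH(W_j|W_U,T)-O(n^{7/4}).
\]
At every rate below the stated bound, the leftover hash lemma makes the pad of $K_j$ nearly uniform given Bob's view. The ciphertext of $K_U$ adds only independent randomness to that view. This proves \eqref{eq:c3}.

\section{Proof of Lemma~\ref{lem:tilt}}\label{app:tilt}

\subsection{Two tools}

A bit is \emph{shared} if Alice holds it masked by a fresh uniform coin of Bob$_j$. A binary gate on shared or private bits costs one lookup~\cite{GV}. Bob$_j$ tabulates the freshly masked output as a function of Alice's two bits. Such lookups tell Alice nothing about the variables other than the masks.

For $N\ge M$, there is a bipartite graph with $N$ inputs, $8M$ \emph{slots} and input degree $O(\log(2N/M))$, in which any $M$ inputs can be matched to distinct slots~\cite{Pinsker}. To see this, give each input $\Delta=\lceil3+\log_8(N/M)\rceil$ random neighbours. Hall's condition fails with probability at most
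\[
\sum_{s=1}^M\binom Ns\binom{8M}s\Big(\frac s{8M}\Big)^{\Delta s}
\le\sum_{s\ge1}\Big(\frac NM8^{2-\Delta}\Big)^s<1.
\]
We call such a graph a \emph{concentrator}.

\subsection{Selection}

Alice marks each $i$ independently with probability $16|t_i|$. If there are more than $M$ marks, she erases them all. This has probability at most $e^{-M/6}$. She matches the marked inputs to slots, in the same way for both Bobs.

With each Bob$_j$, she then places a shared copy of each marked $b_{j,i}$ in its slot. A slot of degree $\delta$ needs $\lceil\delta2^{-d}\rceil$ masked lookups, and a proportional number of gates to choose among their results. The total is $O(N2^{-d}\log(2N/M)+M)$.

\subsection{Balancing}

Next, each selected sign $b$ of mean $\beta$ is turned into a shared sign $s$. This is done separately with each Bob. We need two properties.
\begin{enumerate}
\item[(P1)] Given Alice's view, the outputs $s$ are independent and uniform.
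\item[(P2)] Given the marks, the $b$'s, the $\beta$'s and all coins of the Bob, the outputs are independent with means $(b-\beta)/4$.
\end{enumerate}
Unused slots output the product of a uniform sign of Alice and one of the Bob.

An item enters stage $0$ with the shared bit $x=(1+b)/2$. Alice knows its mean $\phi=(1+\beta)/2$. At each stage, put
\[
\delta=\lfloor2\phi\rfloor,\qquad\phi'=2\phi-\delta,\qquad x'=\mathbf 1\{\xi<\phi'\}.
\]
Here $\xi$ is a uniform number in $[0,1)$ that the Bob draws for this slot and stage. At a given stage, $\phi'$ has at most $|\mathcal B|$ possible values. So the Bob needs to draw only the rank of $\xi$ among these values. A shared $x'$ is computed exactly by comparing ranks, with $O(\log(2|\mathcal B|))$ gates.

Alice now tosses a fair coin for the item. On heads, the item stops, and its output $s$ has conditional mean
\[
x-(\delta+x')/2\in\{0,\pm\tfrac12,\pm1\}.
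\]
This draw needs two uniform bits. Each is taken as the XOR of a coin of Alice and a coin of the Bob. On tails, the item moves to the next stage with $(x',\phi')$.

Stage $k\ge1$ has room for $M_k=\lceil2^{1-k}M+\sqrt n\rceil$ items, in $8M_k$ slots. Items move forward through concentrators of bounded degree, and outputs return along the same edges. The routing is done by gates that Alice's private inputs control. All gates of all slots are always evaluated. There are $\lceil4\log n\rceil$ stages, so the cost is $O(M\log(2|\mathcal B|))+o(n)$.

If too many items want to move on, or the stages run out, those items receive uniform outputs. This \emph{overflow} depends only on Alice's coins. By the Chernoff bound it has probability $O(n^{-3})$.

Property (P1) always holds. Indeed, given Alice's view, different items use disjoint independent randomness, and $\phi-(\delta+\phi')/2=0$.

For (P2), consider a variant in which an overflowing item with state $(x,\phi)$ receives an independent output of mean $(x-\phi)/2$ from outside. The variant also satisfies (P1). Fix all coins of the Bob. We claim that, given the history up to any stage, the remaining outputs are independent with means $(x-\phi)/2$. This follows by backward induction on the stage, because Alice's tosses are independent and
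\[
\frac12\Big(x-\frac{\delta+x'}2\Big)+\frac12\cdot\frac{x'-\phi'}2=\frac{x-\phi}2.
\]
At stage $0$, this is (P2) for the variant.

\subsection{The link}

Let $s_j$ be the vector of the $8M$ outputs with Bob$_j$, and let $w_j$ be their masks. Alice holds $w_js_j$. By (P1), $w_j$ is uniform given her view. Let $\sigma$ be the sign of $t_i$ in the slot of a marked $i$, and $1$ in unused slots. Alice links $w_0$ and $w_1$ with offset $\sigma(w_0s_0)(w_1s_1)$. Afterwards the Bobs send all $b_{j,i}$. The Bobs' earlier data enter the procedure only through these signs.

The link event is $s_0s_1=\sigma$. Conditioning on it multiplies the law by the product of $1+\sigma s_0s_1$ over the slots. In the variant, average this product over everything except the marks, Alice's earlier view and the Bobs' data. By (P2), the result is
\[
\prod_{i\text{ marked}}\Big[1+\frac{\operatorname{sign}t_i}{16}\prod_{j=0,1}(b_{j,i}-\beta_{j,i})\Big].
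\]
This does not involve the Bobs' coins. Averaging over independent marks gives \eqref{eq:tilt}.

By (P1), the link does not change the law of Alice's coins, either in the procedure or in the variant. So erased marks and overflow still have probability $O(n^{-3})$ after conditioning. The two conditioned laws agree outside these events. This proves the lemma.

\section{Proof of Lemma~\ref{lem:gen}}\label{app:gen}

Between tilts, and given Alice's view, $Z_j$ has its prior law conditioned on the parities she has learnt. It is independent of the Bobs' coins. In particular, after the first sweep the $\theta_j$ are independent, with means $\tanh(\zeta s_j)\le g\rho=a$. So both sweeps have valid inputs.

We work with the ideal law. There are $O_*(1)$ applications of Lemma~\ref{lem:tilt}. We show below that the condition $\sum_i|t_i|\le M/32$ fails with exponentially small probability. So the true law of $(W_0,W_1,T,\Gamma)$ is within $O_*(n^{-3})$ of the ideal one. This changes the entropy in (c) by $o(n)$.

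\subsection{The size of the tilts}

Condition on Alice's view at the start of a sweep. The trees evolve independently, so fix one tree. Let $\E^\circ$ refer to the untilted law, in which all $z_{j,i}$ are independent. Relative to it, the current ideal law has density
\begin{equation}\label{eq:dens}
\prod_{\text{earlier steps}}\big[1+t(\chi_S(z_0)-\beta_0)(\chi_S(z_1)-\beta_1)\big].
\end{equation}

Consider a step with new set $S$ at a node of height $k$. The sets whose parities are known form the direct sum of a subspace $\cH$ on this node and a subspace off it. Put
\[
\Lambda=\sum_{S'\in S+\cH}a^{2|S'|}.
\]
By \eqref{eq:Phi}, $\Phi(\cH)=O(\kappa^2)$, and $\Lambda=O(\kappa^24^{-k})$ for $k\ge1$. At a leaf, $\Lambda\le\sinh\kappa$.

Write $\alpha_j^S=\prod_{i\in S}\alpha_{j,i}$. For a sign vector $z$ on the node, define
\[
f_j(z)=\sum_{S'\in\cH}\alpha_j^{S'}\chi_{S'}(z),\quad
f'_j(z)=\sum_{S'\in\cH}\alpha_j^{S+S'}\chi_{S'}(z).
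\]
Under the untilted law, $f_j$ is the density of the known parities of $z_j$ relative to uniform, and $\beta_j=f_j'/f_j$. The known parities of $z_0z_1$ have density $f_0*f_1$, which lies in $1\pm\Phi(\cH)$. Here convolutions and norms use the uniform measure. The Cauchy--Schwarz inequality and Parseval's identity give
\begin{align}
\E^\circ[\,|\beta_0\beta_1|\mid\cD]&=\frac{|f_0'|*|f_1'|}{f_0*f_1}\le2\Lambda,\label{eq:b1}\\
\E^\circ[\,|\beta_j|\mid\cD]&=\frac{|f_j'|*f_{1-j}}{f_0*f_1}\le2\sqrt\Lambda.\label{eq:b2}
\end{align}
These hold for every value of $\cD$. Moreover,
\begin{equation}\label{eq:b3}
\E^\circ[\beta_0\beta_1|\cD]=\frac{f_0'*f_1'}{f_0*f_1},\quad
\|f_0'*f_1'\|_2^2\le\!\!\sum_{S'\in S+\cH}\!\!a^{4|S'|}.
\end{equation}

We show by induction that $|t|=O(\Lambda)$. Let $\epsilon$ be the sum of $|t|$ over the earlier steps at this node and its ancestors. It is a function of $\cD$, and by induction $\epsilon=O(\kappa^2)$.

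Given $\cD$, the untilted law makes the node independent of the rest of the tree. Factors of \eqref{eq:dens} from nodes disjoint from it involve only the rest. Each other factor lies in $1\pm4|t|$. So, given $\cD$, the ideal law on the node has density $1+O(\epsilon)$ relative to the untilted law. By \eqref{eq:b2}, the denominator of \eqref{eq:t} is at least $1/2$. By \eqref{eq:b1},
\begin{equation}\label{eq:tb}
|t|\le2\big|\E^\circ[\beta_0\beta_1|\cD]\big|+O(\epsilon\Lambda)\le5\Lambda
\end{equation}
for small $\kappa$. This closes the induction. It also gives $|t|\le1/16$.

Under \eqref{eq:tilt}, the new parity $\chi_S(z_0z_1)$ has mean $\beta_0\beta_1+t(1-\beta_0^2)(1-\beta_1^2)$. By \eqref{eq:t}, it is exactly uniform given $\cD$. Only the parities in $\cH_J$ were not tilted. Hence:
\begin{itemize}
\item[($*$)] At all times, the learnt parities of $z_0z_1$ in a tree have density at most $1+\Phi(\cH_J)\le2$ relative to uniform.
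\end{itemize}

For $k\ge1$, every set in $S+\cH$ is even and nonempty. So the sum in \eqref{eq:b3} is at most $a^4\Lambda$. Average \eqref{eq:tb} and use ($*$) to get
\[
\E|t|=O(a^2\sqrt\Lambda)+O(\kappa^2)\,\E\epsilon.
\]
There are at most four steps per node. So induction from the root gives $\E|t|=O(a^2\kappa2^{-k})$ for $k\ge1$. At a leaf, the sum in \eqref{eq:b3} is at most $a^2\Lambda$, and the same argument gives $\E|t|=O(a)$.

\subsection{Proof of (a)}

Take $N=n/(r2^J)$. At height $k$, take $M=\lceil\mu_kN\rceil$, where $\mu_0=Ca$ and $\mu_k=Ca^2\kappa2^{-k}$ for $k\ge1$. Choose the absolute constant $C$ so that $\E|t|\le\mu_k/64$. By Hoeffding's inequality over the trees, $\sum_i|t_i|>M/32$ has exponentially small probability.

Each $\alpha_{j,i}$ takes at most $g$ values, and $\beta_j$ is determined by the $\alpha_{j,i}$ and the known parities on the node. So $\log|\mathcal B|=O(r2^k\log g)$ for $k\ge1$. At a leaf of the full sweep, $\beta_j=\tanh(\zeta s)$ for an integer $|s|\le rg$. There $\log|\mathcal B|=O(\lambda)$.

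A tree has at most $4\cdot2^{J-k}$ steps at height $k$. Up to $o(1)$, the number of lookups divided by $n$ is therefore at most a constant times
\[
\frac{\lambda(2^{-d}+a)}r+\sum_{k\ge1}\Big(\frac{\lambda+k}{r2^{k+d}}+\mu_k\log g\Big).
\]
By \eqref{eq:par}, this is $O(\lambda\kappa a^2)=O(\lambda^3\kappa\rho^2)$.

\subsection{Labels}

After the first sweep, fix a cell. Condition on $\hat D$ everywhere, and on $Z_0,Z_1$ in all other cells. All tilts are then fixed, and only the factors of \eqref{eq:dens} from nodes above the cell can vary. Their product is $1+O(\kappa^2)$. The untilted law of $(Z_0,Z_1)$ on the cell has density $1+O(g\rho)$ relative to uniform. So the conditional law of $Z_j$ on the cell is at least half the uniform law.

Under the uniform law, $\mathcal E_{j,\eta}$ asks two independent sums of at most $g$ signs to take feasible values of size at most $2$. Its probability is at least a constant times $1/g$. So for small $c$, the ratio \eqref{eq:label} is at most $1/4$, and the labels are well defined. By construction, they are i.i.d.\ and independent of $\hat D$. Each label has probability $\pi$.

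Consider a cell with label $(j,\eta)$. The sums of $Z_j$ and $Z_{1-j}$ are $u+v$ and $\pm(u-v)$. So $s_j=2$, unless the cell is bad, in which case $s_j=0$. There are two cases for $D_1$.
\begin{itemize}
\item If $|\mathcal Q|$ is odd or zero, then $s_{1-j}=0$. So $\theta_{1-j}$ is uniform, and it is a factor of $D_1$.
\item Otherwise $\hat Z_{1-j}=\eta\hat Z_j\hat D$, and so $D_1=\eta\theta_0\theta_1$. Here $s_0=s_1=2$ for both values of the unannounced uniform sign $\eta$.
\end{itemize}
Let $T_1$ be the announcement of owners. We conclude:
\begin{itemize}
\item[($**$)] Given $(\hat D,T_1)$, the signs $D_1$ of owned cells and the owners' errors are all independent. The former are uniform. The latter have mean $\tanh2\zeta$ in cells that are not bad.
\end{itemize}

\subsection{Proof of (b)}

Different pads descend from disjoint sets of cells, so they stay independent given Alice's view. Take two independent errors of mean $\tanh x$. They agree with probability $(1+\tanh^2x)/2$. If they agree, the first has mean $\tanh2x$. If not, it is uniform. The first of two uniform errors stays uniform given their product.

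So untainted dead pads are uniform. Untainted live pads enter round $i$ with errors of mean $\tanh(2^i\zeta)$. At the end, such an error is $-1$ with probability at most $\exp(-2^{\ell+2}\zeta)\le\rho$.

Every live pair in round $i$, tainted or not, survives independently with the same probability $(1+\tanh^2(2^i\zeta))/2$. This is at least $1/2$. Each Bob starts with $(2+o(1))\pi n/g$ pads. So, with high probability, he ends with at least $B$ live pads. More than a third of the pads are dead after the first round, and this fraction does not decrease, up to rounding. So he ends with at least $2^{\ell-1}B\ge q^dB$ dead pads.

By ($*$), a cell is bad with probability at most $2^{2-g}\le4\rho^4$. The trees are independent, so with high probability there are at most $\rho^4n\le\rho B$ bad cells. Each taints at most one bucket. This proves (b).

\subsection{Proof of (c)}

Let $T_2$ consist of the pairings and the buckets. By ($**$) and the common survival probability, the law of $(T_2,\Gamma)$ given $\hat D$, $T_1$ and the owned signs $D_1$ depends only on $T_1$.

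We claim that $\Gamma$ is uniform given $(T_1,T_2)$. Given the announcements so far and the number of live pads, the live set is a uniform subset of that size. This holds at the start. It is preserved by a round, because all live sets of one size admit equally many pairings, and survival is i.i.d. The same counting applies to the buckets. So all choices of one live pad per bucket are equally likely.

Now apply the chain rule to five variables in this order: $\hat D$, then $T_1$, the owned signs $D_1$, the pair $(T_2,\Gamma)$, and the other signs $D_1$. By ($*$), the first and the last each lose at most one bit per tree, plus $O_*(1)$. For the last one, this holds given Alice's whole earlier view and the noise in the owned cells. There are at most $2^{-J}n$ trees. Thus
\[
H(D,\Gamma|T_1,T_2)\ge(1-2^{1-J})n+|\Gamma|-O_*(1).
\]
The failure announcement costs at most one more bit.

Under the ideal law, Alice's tilts of the noise parities and her announcements depend only on the noise and her coins. So $X$, and hence $Y_{1-j}$, is independent of $(Z_0,Z_1,T,\Gamma)$. The coins $R_0,R_1$ are independent of each other and of all these variables. Therefore
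\[
H(W_j,\Gamma|W_{1-j},T)=H(D,\Gamma|T)+H(R_j),
\]
and (c) follows.

\section{Proof of Lemma~\ref{lem:supply}}\label{app:supply}

We treat one Bob. The construction adapts the combiners of~\cite{HIKN} to tables. We use the following result of Garcia and Stichtenoth~\cite{GS}. For $q=l^2$ and every $i\ge1$, there is a function field over $\mathbb F_q$ with at least $(l-1)l^i$ rational places and genus $\gamma\le l^i$.

Take the largest $i$ with $\nu=(l-1)l^i\le B/\log q$. Then $\gamma\le\nu/(40d)$. Put $k=\lfloor\nu/(20d)\rfloor$ and $\delta=2\gamma+2k$. Since $B/k=O(d^2\log d)$, for small $\rho$ we have
\[
k\ge B/\lambda^2\ge3\rho B,\qquad (d+1)\delta\le0.3\nu.
\]
Choose rational places $P_\infty,P_1,\dots,P_k$, and $\nu-k-1$ others, called \emph{servers}. Give each server $\log q$ buckets. Call it tainted if one of them contains a tainted pad.

Let $\mathcal L(s)$ be the space of functions whose only pole is at $P_\infty$ and has order at most $s$. By the Riemann--Roch theorem, a uniform element of $\mathcal L(\delta)$ has independent uniform values at any $2k$ rational places other than $P_\infty$.

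\subsection{Random tables}

For each $S\subseteq\{1,\dots,d\}$, Bob draws a uniform $c_S\in\mathcal L(\delta)$. He also draws $w$ uniformly among the functions in $\mathcal L((d+1)\delta)$ that vanish at $P_1,\dots,P_k$. Each chosen place $P\ne P_\infty$ gets the table
\[
\tau_P(v)=w(P)+\sum_Sc_S(P)\prod_{s\in S}v_s,\qquad v\in\mathbb F_q^d.
\]
On $\{0,1\}^d$, the tables $\tau_{P_1},\dots,\tau_{P_k}$ have independent uniform entries.

Alice draws uniform $V_1,\dots,V_k\in\{0,1\}^d$. By a fixed rule, she finds $u\in\mathcal L(\delta)^d$ with $u(P_i)=V_i$. For each bucket of a server $P$, she announces $e=(\text{live index})-u(P)$. For unused buckets she announces the live index.

Each bucket of $P$ carries one of the $\log q$ bits of the table entries. For every $v$, Bob sends that bit of $\tau_P(v)$, masked by the pad with index $v+e$. So the live pads mask the value at $P$ of
\[
f=w+\sum_Sc_S\prod_{s\in S}u_s\ \in\ \mathcal L((d+1)\delta).
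\]
The hint is $f$. It gives Alice $f(P_i)=\tau_{P_i}(V_i)$.

The hint can be guessed. At most $\rho B$ servers are tainted. By Lemma~\ref{lem:gen}(b), Alice misreads at most $2\rho B$ others, except with exponentially small probability. That makes at most $k$ errors. Distinct elements of $\mathcal L((d+1)\delta)$ differ on at least $0.7\nu-k-1>2k$ servers, so she can decode $f$.

For privacy, give Alice in addition all live pads and all pads of tainted servers. The remaining pads are independent and uniform. So she learns about Bob's fresh coins only through $f$ and the tables of tainted servers. These tables are determined by $f$ and the values $c_S(P)$ at tainted $P$.

There are at most $k$ tainted servers, so these values are independent of the $c_S(P_i)$. Given all the $c_S$, the function $f$ is uniform subject to its values at $P_1,\dots,P_k$. So the entries $\tau_{P_i}(v)$ with $v\in\{0,1\}^d\setminus\{V_i\}$ remain independent and uniform given her view.

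\subsection{Lookups}

For the $i$th lookup, with address $x$, Alice announces $e=x\oplus V_i$~\cite{Beaver}. Bob sends each entry $v$ of his table, masked by the first bit of $\tau_{P_i}(v\oplus e)$. Alice recovers entry $x$, and all other entries are one-time padded. For unused $i$, she announces $V_i$.

Given the addresses, the announcements determine $V$, then $u$, and then $\Gamma$. Their length is $|\Gamma|+|V|$. All messages have total length $O_*(n)$, and a step of parallel lookups becomes two steps. This proves the lemma.

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

The argument refines the fact that conditioning on a transcript does not increase mutual information. See~\cite{RZ} for a version of that fact based on rectangles.

Let $A=(K_0,K_1,X^n)$. Let $(\mathbf F,A,Y)$ have the law of the protocol given $U=0$, where $Y$ is the whole channel output. Draw three more variables in turn, each depending only on the variables named.
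\begin{itemize}
\item Draw $\tilde Y$ from the law of the output given $(\mathbf F,A)$ and $U=1$. Where this law is undefined, choose arbitrarily.
\item Draw $A'$ from the law of $A$ given $(\mathbf F,\tilde Y)$.
\item Draw $Y'$ from the law of the output given $(\mathbf F,A')$ and $U=0$.
\end{itemize}
Then $(\mathbf F,\tilde Y,A',Y')$ has the same law as $(\mathbf F,\tilde Y,A,Y)$. By \eqref{eq:c2}, the law of $(\mathbf F,A,\tilde Y)$ is within $o(1)$ of the law of the protocol given $U=1$.

Data processing gives $I(A;Y'|\mathbf F)\le I(\tilde Y;Y'|\mathbf F)=I(\tilde Y;Y|\mathbf F)$. Since $Y-(A,\mathbf F)-\tilde Y$ is a Markov chain,
\begin{align}
I(A;Y|\mathbf F)-I(A;Y'|\mathbf F)&\ge I(A;Y|\tilde Y,\mathbf F)\nonumber\\
&\ge H(K_0|\tilde Y,\mathbf F)-H(K_0|Y,\mathbf F)\nonumber\\
&\ge m-o(n).\label{eq:low}
\end{align}
The last step uses \eqref{eq:c3}, \eqref{eq:c1} and Fano's inequality. Bob's randomness does not matter here, since it is independent of $A$ given $(U,Y,\mathbf F)$.

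We now bound the same difference from above. Let $\omega$ and $\omega'$ be the $n$-fold transition laws of BSC($p$) and BSC($p'$), where $p'=\min\{3p,1/2\}$. Each user acts on his or her own view. So the law given $U=0$ has the form
\[
P(f,a,y)=\alpha(f,a)\,\beta(f,y)\,\omega(y|x).
\]
Replacing $\omega$ by $\omega'$ describes the same protocol run over BSC($p'$). So $Q=P\omega'/\omega$ has total mass at most $1$. Write
\[
\log\frac{P(a,y|f)}{P(a|f)P(y|f)}=\varphi(f,a)+\psi(f,y)+\log\omega(y|x).
\]
Given $\mathbf F$, the variables $Y$ and $Y'$ have the same law. So $\varphi+\psi$ has the same mean $\mu$ at $(\mathbf F,A,Y)$ and at $(\mathbf F,A,Y')$. Hence
\begin{align*}
I(A;Y|\mathbf F)&=\mu-nh(p),\\
0\le D(P_{\mathbf FAY'}\|Q)&=I(A;Y'|\mathbf F)-\mu-\E\log\omega'(Y'|X^n).
\end{align*}
The path from $X^n$ to $\tilde Y$, to the input in $A'$, and on to $Y'$ has three steps. Each has mean Hamming length $np+o(n)$. So the mean distance between $X^n$ and $Y'$ is at most $3np+o(n)$. This gives $-\E\log\omega'(Y'|X^n)\le nh(p')+o(n)$. Therefore
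\[
I(A;Y|\mathbf F)-I(A;Y'|\mathbf F)\le n\big(h(p')-h(p)\big)+o(n).
\]
Together with \eqref{eq:low}, this proves the theorem.

\end{document}
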